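\documentclass[a4paper,oneside,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, height = 24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks, linkcolor = black, citecolor = black, urlcolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ninf}[1]{\lVert#1\rVert_{\infty}}
\newcommand{\ntwo}[1]{\lVert#1\rVert_{L_2}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tod}{\stackrel{D}{\rightarrow}}

\title{A short proof that weak convergence in the supremum norm passes from covariance kernels to functional principal components}
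\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Holzmann and Wilk: weak convergence of a covariance kernel estimator in $C([0,1]^2)$ implies weak convergence in $C[0,1]$ of the estimated functional principal components for simple positive eigenvalues. The reduced resolvent of the covariance operator is bounded on $C[0,1]$. Applied to the eigenvalue equation of the estimator, it gives an identity from which the first-order expansion in the supremum norm can be read off. Neither an $L_2$-perturbation bound for eigenfunctions nor differential calculus in Banach spaces is needed. The remainder is small relative to the linear term, so the hypothesis of the theorem can be weakened. As an application, we derive the minimax lower bounds of Holzmann and Wilk for eigenvalues and eigenfunctions, for every index and every synchronous design, from one family of hypotheses.
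\end{abstract}

\section{Introduction}

The functional principal components (FPCs) of a random curve are the eigenfunctions of its covariance operator, and they are usually estimated by the eigenfunctions of an estimated covariance kernel. Their limit theory in $L_2$ goes back to \citet{dauxois}; see \citet{kokoszka} for dependent data. Uniform confidence bands call for a limit theory in the supremum norm.

Such results have mostly been tied to particular estimators. \citet{hall} give uniform expansions for fully observed curves, and \citet{lihsing} obtain uniform rates for local linear smoothers. Recently, \citet{cailihu} obtained uniform Gaussian approximations for the eigenfunctions of a spline estimator, under conditions on the whole sequence of population eigenfunctions. \citet[Theorem 3]{hw} prove a general principle: if $\sqrt n(\hat\Gamma_n-\Gamma)$ converges weakly in $C([0,1]^2)$ and the $k$-th eigenvalue of $\Gamma$ is simple and positive, then $\sqrt n(\hat\phi_{k;n}-\phi_k)$ converges weakly in $C[0,1]$. Their proof has two stages. They expand the eigenvalue and the eigenfunction in $\R\times L_2$, starting from the sine-$\theta$ theorem. They then pass to $C[0,1]$ through a second Fr\'echet differentiable map and use the functional delta method.

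In this note we prove the theorem in one stage. Let $(\lambda,\phi)$ be the eigenpair of the covariance operator $T$, let $(\lambda+s,\hat\phi)$ be that of the perturbed operator $T+T_\Delta$, and let $R$ be the reduced resolvent of $T$ at $\lambda$. The eigenvalue equation gives
\begin{equation}\label{eq:intro}
\hat\phi-\ip{\hat\phi}{\phi}\,\phi=R\,(T_\Delta-s)\,\hat\phi .
\end{equation}
Since $T$ maps $L_2$ into $C[0,1]$, the operator $R$ is bounded on $C[0,1]$. Hence $R(T_\Delta-s)$ has small norm on $C[0,1]$, and \eqref{eq:intro} can be estimated directly in the supremum norm. Since $R\phi=0$, the shift $s$ drops out of the linear term and need not be expanded.

The ingredients are classical. Identity \eqref{eq:intro} is the starting point of Rayleigh--Schr\"odinger perturbation theory, and its coordinate form is used in $L_2$ by \citet{kokoszka} and in the appendix of \citet{hw}. The reduced resolvent is standard \citep{kato} and also describes the linear term in \citet{cailihu}. The mapping property of $T$ is the central observation of \citet{hw}, and a similar argument occurs in \citet{lihsing}. Perturbation of integral operators on spaces of continuous functions has been used in statistics by \citet{luxburg}. Our contribution is the short argument that results from applying the mapping property once, to $R$, before any perturbation is considered.

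Section~\ref{sec:transfer} states the perturbation bound and the limit theorem, and compares the argument with the other available ones. In Section~\ref{sec:rates} we use the same bound to recover the minimax lower bounds of \citet[Theorems 8 and 10]{hw}. The proofs are in Section~\ref{sec:proofs}. The proof of the limit theorem, in Section~\ref{sec:proofmain}, is independent of Section~\ref{sec:rates}.

\section{From kernels to eigenfunctions: Linearization and weak convergence}\label{sec:transfer}

\subsection{Kernels, eigenfunctions and the reduced resolvent}\label{sec:setting}

For a continuous kernel $G$ on $[0,1]^2$ put $(T_Gf)(x)=\int_0^1G(x,y)f(y)\,\mathrm dy$. For every $f\in L_2=L_2[0,1]$ the function $T_Gf$ is continuous, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:smoothing}
\ninf{T_Gf}\le\ninf G\,\ntwo f .
\end{equation}
In particular, eigenfunctions for non-zero eigenvalues are continuous. We use $\ntwo f\le\ninf f$ without further comment, and we identify an element of $L_2$ with its continuous version if it has one.

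If $G$ is symmetric, then $T_G$ is compact and self-adjoint on $L_2$. By the Courant--Fischer principle \citep[Section 9.2]{birman},
\[
\lambda_j(G)=\sup_{\dim V=j}\ \inf_{f\in V,\ \ntwo f=1}\ip{T_Gf}{f}
\]
is its $j$-th largest positive eigenvalue, counted with multiplicity, and is $0$ if there are fewer than $j$ positive eigenvalues. By \eqref{eq:smoothing} the quadratic forms of two symmetric kernels $G,G'$ differ by at most $\ninf{G-G'}$ on unit vectors. This gives Weyl's inequality
\begin{equation}\label{eq:weyl}
|\lambda_j(G)-\lambda_j(G')|\le\ninf{G-G'} .
\end{equation}

Throughout this section $\Gamma$ is a continuous symmetric kernel, for instance a covariance kernel, and $k$ is an index for which $\lambda_k=\lambda_k(\Gamma)$ is positive and simple. Let $\phi_k$ be an associated eigenfunction with $\ntwo{\phi_k}=1$. We abbreviate $T=T_\Gamma$, $\lambda=\lambda_k$ and $\phi=\phi_k$.

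Extend $\phi$ to an orthonormal basis of $L_2$ consisting of eigenfunctions of $T$. The range $j\ne k$ always refers to all the other eigenpairs $(\lambda_j,\phi_j)$ of this basis, including those with zero or negative eigenvalue. The gap $\delta_k=\inf_{j\ne k}|\lambda_k-\lambda_j|$ is positive, since eigenvalues can accumulate only at $0$. The \emph{reduced resolvent} is given by the $L_2$-convergent series
\[
Rf=\sum_{j\ne k}\frac{\ip f{\phi_j}}{\lambda_k-\lambda_j}\,\phi_j,\qquad f\in L_2 .
\]
It satisfies $\ntwo{Rf}\le\ntwo f/\delta_k$, and comparing coefficients shows that
\begin{equation}\label{eq:R}
R\phi=0,\qquad R(\lambda-T)f=(\lambda-T)Rf=f-\ip f\phi\,\phi .
\end{equation}

\subsection{A perturbation bound in supremum norm}

Let $\hat\Gamma=\Gamma+\Delta$ be a second continuous symmetric kernel and put $\hat\lambda=\lambda_k(\hat\Gamma)$. If $\hat\lambda>0$, let $\hat\phi$ be any associated eigenfunction with $\ntwo{\hat\phi}=1$ and $\ip{\hat\phi}\phi\ge0$. If $\hat\lambda=0$, put $\hat\phi=0$. These are the conventions of \citet{hw}. Set
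\[
\e=\ninf\Delta,\qquad h=RT_\Delta\phi,\qquad
\rho=\frac1\lambda\Big(1+\ninf\phi+\frac{\ninf\Gamma}{\delta_k}\Big).
\]

\begin{proposition}\label{prop:main}
The operator $R$ maps $C[0,1]$ into itself with norm at most $\rho$, so that $\ninf h\le\rho\e$. If $\rho\e\le1/4$, then $\hat\lambda>0$ and
\begin{align}
\ninf{\hat\phi-\phi-h}&\le\big(5+4\ninf\phi\big)\,\rho\e\,\ninf h,\label{eq:expansion}\\
\big|\hat\lambda-\lambda-\ip{T_\Delta\phi}\phi\big|&\le2\e\,\ninf{\hat\phi-\phi}.\label{eq:eigenvalue}
\end{align}
\end{proposition}

\begin{remark}[Transfer of rates]\label{rem:rates}
For $\rho\e\le1/4$, inequality \eqref{eq:expansion} gives $\ninf{\hat\phi-\phi}\le(3+\ninf\phi)\rho\e$. For covariance kernels with $\ninf\Gamma\le L$ and $\delta_k\ge\delta>0$ we have $\lambda\ge\delta$, $\ninf\phi\le L/\delta$ and $\rho\le(1+2L/\delta)/\delta$. Thus any rate at which $\ninf{\hat\Gamma-\Gamma}$ tends to zero in probability is inherited by $\ninf{\hat\phi-\phi}$, uniformly over such kernels. The bound in \citet[Proposition 1]{hw} also covers large perturbations, which play no role for this conclusion.
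\end{remark}

\subsection{Weak convergence of the eigenfunctions}

Now let $\hat\Gamma_n$ be random continuous symmetric kernels, with $k$-th eigenpairs $(\hat\lambda_{k;n},\hat\phi_{k;n})$ chosen as above. For a covariance kernel $\Gamma$ and $r_n=\sqrt n$, assertion \eqref{eq:limit} below is Theorem 3 of \citet{hw}. We include the extensions that they note in their Remark 4 and Example 6.

\begin{theorem}[Holzmann and Wilk]\label{thm:main}
Let $\Gamma$ be a continuous symmetric kernel whose $k$-th eigenvalue $\lambda_k$ is positive and simple. Suppose that $r_n\to\infty$ and
\begin{equation}\label{eq:hypothesis}
r_n\,(\hat\Gamma_n-\Gamma)\tod\mc G\qquad\text{in }C([0,1]^2).
\end{equation}
Then, with the signs chosen so that $\ip{\hat\phi_{k;n}}{\phi_k}\ge0$,
\begin{equation}\label{eq:limit}
r_n\,(\hat\phi_{k;n}-\phi_k)\tod RT_{\mc G}\phi_k=\sum_{j\ne k}\frac{\ip{T_{\mc G}\phi_k}{\phi_j}}{\lambda_k-\lambda_j}\,\phi_j\qquad\text{in }C[0,1],
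\end{equation}
jointly with $r_n(\hat\lambda_{k;n}-\lambda_k)\tod\ip{T_{\mc G}\phi_k}{\phi_k}$.
\end{theorem}

The series converges in $L_2$, and its sum is continuous by Proposition~\ref{prop:main}. The limit $\mc G$ need not be Gaussian. A simple negative eigenvalue is handled by changing the sign of all kernels.

\begin{remark}[Comparison with other proofs]
Besides the facts in Section~\ref{sec:setting}, the proof uses only the continuous mapping theorem and Slutsky's lemma. Compared with \citet{hw}, it does without the sine-$\theta$ theorem, the $L_2$-expansions of their Lemma 17, the simplicity of the perturbed eigenvalue, the two differentiability arguments, the delta method and the identification of the limit through $L_2$. The eigenvalue expansion \eqref{eq:eigenvalue} is needed only for the joint convergence.

Another route is analytic perturbation theory on the Banach space $C[0,1]$. That theory rests on contour integrals \citep{kato} or, more briefly, on the implicit function theorem in Banach spaces \citep{rosenbloom,kloeckner}. Its hypothesis amounts to the boundedness of $R$ on $C[0,1]$, which is our first step. After invoking it, one still has to match the analytic branch with the $k$-th eigenpair, normalize in $L_2$ and compute the derivative. The general theory is needed to construct a perturbed eigenpair. For symmetric kernels the spectral theorem already provides one, and \eqref{eq:weyl} bounds $s$. We may therefore treat $s$ as a given small number, and then \eqref{eq:intro} is linear in $\hat\phi$.
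\end{remark}

\begin{remark}[A weaker hypothesis]\label{rem:weaker}
Put $\Delta_n=\hat\Gamma_n-\Gamma$. Because the right-hand side of \eqref{eq:expansion} contains the factor $\ninf h$, the proof uses \eqref{eq:hypothesis} only through its consequences
\begin{equation}\label{eq:weaker}
\ninf{\Delta_n}\to0\ \text{ in probability},\qquad r_n\,T_{\Delta_n}\phi\tod X\ \text{ in }C[0,1],
\end{equation}
where $X=T_{\mc G}\phi$. Under \eqref{eq:weaker} alone, with any limit $X$, the theorem holds with the limits $RX$ and $\ip X\phi$. The kernel estimator itself may thus converge more slowly than $1/r_n$.
\end{remark}

\begin{example}[Fully observed curves]
Let $Z_1,Z_2,\ldots$ be independent copies of a centered process $Z$ with covariance kernel $\Gamma$ and $|Z(x)-Z(y)|\le M|x-y|^\eta$, where $0<\eta\le1$ and $M$ is random. Let $\hat\Gamma_n(x,y)=n^{-1}\sum_iZ_i(x)Z_i(y)$, and assume that
\[
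\E\big[(1+\ip Z\phi^2)\,(Z(0)^2+M^2)\big]<\infty .
\]
Then $\E\ninf Z^2<\infty$, so $\ninf{\Delta_n}\to0$ almost surely by the law of large numbers in separable Banach spaces. Moreover, $T_{\Delta_n}\phi$ is the centered average of the processes $\ip{Z_i}\phi Z_i$. Their values at $0$ and their H\"older constants are square integrable, which suffices for the central limit theorem in $C[0,1]$ \citep{jain}. Hence \eqref{eq:weaker} holds with $r_n=\sqrt n$, and $\hat\phi_{k;n}$ is asymptotically normal in $C[0,1]$. The moment condition follows from the fourth moments assumed in \citet[Example 5]{hw}.
\end{example}

\section{Minimax rates for eigenvalues and functional principal components}\label{sec:rates}

\subsection{The observation model}

Suppose that we observe
\begin{equation}\label{eq:model}
Y_{i,j}=\mu(x_j)+Z_i(x_j)+\xi_{i,j},\qquad i=1,\ldots,n,\quad j=1,\ldots,p,
\end{equation}
at arbitrary deterministic points $x_1,\ldots,x_p\in[0,1]$, which may depend on $n$ and $p$. The $Z_i$ are independent copies of a centered Gaussian process $Z$ with covariance kernel $\Gamma$. The errors $\xi_{i,j}$ are i.i.d.\ $\mc N(0,\sigma^2)$ with $\sigma>0$, independent of the $Z_i$. For lower bounds we may take $\mu=0$.

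For $\gamma>0$ let $m$ be the largest integer strictly below $\gamma$. The H\"older norm of order $\gamma$ of a function is the maximum of the supremum norms of its partial derivatives of order at most $m$ and of the $(\gamma-m)$-H\"older constants of those of order $m$. Let $\mc P=\mc P(\gamma,L,k,\delta)$ be the class of processes $Z$ as above for which $\Gamma$ has H\"older norm at most $L$ and
\[
\delta_k=\min(\lambda_{k-1}-\lambda_k,\ \lambda_k-\lambda_{k+1})\ge\delta\qquad(\lambda_0=\infty).
\]
As in \citet{hw}, eigenfunctions are compared up to sign, in the semimetric $d(f,g)=\min(\ninf{f-g},\ninf{f+g})$.

\subsection{Lower bounds}

The following statement contains Theorems 8 and 10 of \citet{hw}. Put
\[
b_{n,p}=\max\big(p^{-\gamma},n^{-1/2}\big),\qquad
a_{n,p}=\max\Big(b_{n,p},\ \Big(\frac{\log(np)}{np}\Big)^{\gamma/(2\gamma+1)}\Big).
\]

\begin{theorem}[Holzmann and Wilk]\label{thm:lower}
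Let $\gamma,L>0$ and $k\ge1$, and let $w\ge0$ be a loss function with $\inf_{x\ge b}w(x)>0$ for all $b>0$. There is a constant $c=c(\gamma,k)>0$ such that for $0<\delta\le cL$,
\begin{align*}
\liminf_{n,p\to\infty}\ \inf_{\tilde\lambda}\ \sup_{Z\in\mc P}\ \E\big[w\big(b_{n,p}^{-1}\,|\tilde\lambda-\lambda_k|\big)\big]&>0,\\
\liminf_{n,p\to\infty}\ \inf_{\tilde\phi}\ \sup_{Z\in\mc P}\ \E\big[w\big(a_{n,p}^{-1}\,d(\tilde\phi,\phi_k)\big)\big]&>0,
\end{align*}
where $\tilde\lambda$ and $\tilde\phi$ range over all estimators in model \eqref{eq:model}.
\end{theorem}

\begin{remark}[On the proof]
The perturbations are of known types. Bumps placed between design points are used by \citet{caiyuan}, families of disjoint bumps for covariance kernels by \citet{berger}, and a sum of bumps for the eigenvalue by \citet{hw}. The mixing of two components for the rate $n^{-1/2}$ follows \citet{belhakem} and \citet{bourarach}. We take the unperturbed process and the use of the data processing inequality from \citet{hw}.

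The simplification is that Proposition~\ref{prop:main} gives the $k$-th eigenpair of every hypothesis accurately enough in the supremum norm. The perturbed component therefore need not be normalized or orthogonal to the others. This replaces Lemmas 18 and 19 of \citet{hw} and their separate treatment of $k=1$.
\end{remark}

\begin{remark}[Upper bounds]
Under conditions on the design and on the smoothing weights, the kernel estimator of \citet{berger} has the rate $a_{n,p}$ in the supremum norm. By Remark~\ref{rem:rates}, so does its $k$-th eigenfunction. This upper bound and the matching one for eigenvalues form Theorem 12 of \citet{hw}. We do not reprove the underlying rates for the kernel estimator.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
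\emph{Step 1: $R$ is bounded on $C[0,1]$.} For $f\in C[0,1]$, \eqref{eq:R} gives
\[
\lambda Rf=f-\ip f\phi\,\phi+TRf .
\]
The right-hand side is continuous, and $\ninf{TRf}\le\ninf\Gamma\ntwo f/\delta_k$ by \eqref{eq:smoothing}. Hence $\ninf{Rf}\le\rho\ninf f$, and in particular $\ninf h\le\rho\e$.

\smallskip
\emph{Step 2: The identity.} Let $\rho\e\le1/4$ and put $s=\hat\lambda-\lambda$. By \eqref{eq:weyl}, $|s|\le\e\le\lambda/4$, so $\hat\lambda>0$ and $\hat\phi$ is continuous. The operator $K=R(T_\Delta-s)$ has norm at most $2\rho\e\le1/2$ on $C[0,1]$, and $K\phi=h$ because $R\phi=0$. Write $\hat\phi=a\phi+v$ with $a=\ip{\hat\phi}\phi\in[0,1]$. The eigenvalue equation for $\hat\phi$ reads
\begin{equation}\label{eq:eigeneq}
(\lambda-T)\hat\phi=(T_\Delta-s)\hat\phi .
\end{equation}
Applying $R$ and using \eqref{eq:R}, we obtain
\begin{equation}\label{eq:key}
v=K\hat\phi=ah+Kv .
\end{equation}

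\emph{Step 3: The remainder.} By \eqref{eq:key}, $\ninf v\le\ninf h+\ninf v/2$, that is, $\ninf v\le2\ninf h$. Therefore
\[
\ninf{Kv}\le4\rho\e\,\ninf h,\qquad
0\le1-a\le1-a^2=\ntwo v^2\le4\rho\e\,\ninf h .
\]
Again by \eqref{eq:key},
\[
\hat\phi-\phi-h=Kv-(1-a)(\phi+h),
\]
and \eqref{eq:expansion} follows since $\ninf{\phi+h}\le\ninf\phi+1/4$.

Finally, the left-hand side of \eqref{eq:eigeneq} is orthogonal to $\phi$. Thus $s-\ip{T_\Delta\phi}\phi=\ip{(T_\Delta-s)(\hat\phi-\phi)}\phi$, which gives \eqref{eq:eigenvalue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The linear map $G\mapsto T_G\phi$ from $C([0,1]^2)$ to $C[0,1]$ is bounded by \eqref{eq:smoothing}. So \eqref{eq:hypothesis} implies \eqref{eq:weaker} with $X=T_{\mc G}\phi$. Put $X_n=r_nT_{\Delta_n}\phi$. Since $R$ is bounded on $C[0,1]$, the continuous mapping theorem gives
\[
\big(RX_n,\ip{X_n}\phi\big)\tod\big(RX,\ip X\phi\big)\qquad\text{in }C[0,1]\times\R .
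\]
In particular $\ninf{RX_n}=O_{\Prob}(1)$. As $\ninf{\Delta_n}=o_{\Prob}(1)$, Proposition~\ref{prop:main} applies with probability tending to one. Multiplying \eqref{eq:expansion} and then \eqref{eq:eigenvalue} by $r_n$ yields
\[
\ninf{r_n(\hat\phi_{k;n}-\phi)-RX_n}=o_{\Prob}(1),\qquad
r_n(\hat\lambda_{k;n}-\lambda)-\ip{X_n}\phi=o_{\Prob}(1).
\]
Slutsky's lemma \citep[Theorem 3.1]{billingsley} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the standard reduction to testing \citep[Theorems 2.2 and 2.5]{tsybakov}. Let $P_0,\ldots,P_N$ be laws of the data whose parameters have pairwise distance at least $2r$ in a semimetric, and let $\KL$ denote the Kullback--Leibler divergence. Suppose that
\begin{equation}\label{eq:testing}
N=1\ \text{ and }\ \KL(P_1,P_0)\le2,\qquad\text{or}\qquad
N\ge2\ \text{ and }\ \frac1N\sum_{l=1}^N\KL(P_l,P_0)\le\frac{\log N}{16}.
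\end{equation}
Then under some $P_l$ any given estimator has error at least $r$ with probability at least $c_0$, where $c_0>0$ is a universal constant. By the assumption on $w$, it suffices to find such hypotheses in $\mc P$ for each term of $a_{n,p}$ and $b_{n,p}$, with $r$ of the order of that term.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The hypotheses and their eigenpairs.} The functions $1$ and $\psi_j(x)=\sqrt2\cos(\pi jx)$, $1\le j\le k$, are orthonormal. For $g\in C[0,1]$, a constant $\tau>0$ and independent standard normal $W_0,\ldots,W_k$, set
\[
Z_g=\tau\Big(W_0\,(1+g)+\sqrt2\sum_{j=1}^{k-1}W_j\psi_j+2^{-1/2}\,W_k\psi_k\Big).
\]
Write $\tau^2G_g$ for the covariance kernel of $Z_g$, $(\lambda^g,\phi^g)$ for the $k$-th eigenpair of $G_g$, and $Q_g$ for the law of the data.

The non-zero eigenvalues of $G_0$ are $2$ (with multiplicity $k-1$), $1$ and $1/2$. So $\lambda^0=1$, $\phi^0=1$, the gap is $1/2$, and the reduced resolvent is
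\[
Rf=f-\int f-2\sum_{j=1}^{k-1}\ip f{\psi_j}\psi_j+\ip f{\psi_k}\psi_k,
\qquad\text{whence}\qquad\ninf{Rf-f}\le4k\int|f| .
\]
The kernel $\Delta=G_g-G_0$ equals $g(x)+g(y)+g(x)g(y)$, so that $T_\Delta1=g+\int g+g\int g$. Proposition~\ref{prop:main} gives, as $\ninf g\to0$,
\begin{equation}\label{eq:pair}
\lambda^g=1+2\int g+O(\ninf g^2),\qquad\ninf{\phi^g-1-Rg}=O(\ninf g^2),
\end{equation}
with constants depending only on $k$. For small $\ninf g$ the $\phi^g$ are uniformly close to $1$, so their distances in $d$ and in $\ninf{\cdot}$ agree. By \eqref{eq:weyl}, the $k$-th gap of $G_g$ is then at least $1/4$.

Fix a smooth $\beta\colon\R\to[0,1]$ which vanishes outside $(0,1)$ and has $\beta(1/2)=1$. For $N\ge1$ put
\[
g_0=0,\qquad g_l(x)=N^{-\gamma}\beta(Nx-l+1),\quad l=1,\ldots,N .
\]
The bumps $g_1,\ldots,g_N$ vanish outside pairwise disjoint open intervals of length $1/N$. By \eqref{eq:pair}, $\ninf{\phi^{g_l}-1-g_l}=O(N^{-\gamma-1}+N^{-2\gamma})$ uniformly in $l$. Hence for large $N$,
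\begin{equation}\label{eq:separation}
d(\phi^{g_l},\phi^{g_{l'}})\ge N^{-\gamma}/2,\qquad0\le l<l'\le N .
\end{equation}

Every $g$ used below is either $n^{-1/2}(1+\psi_k)$ or a sum of distinct $g_l$. Such a sum satisfies $\ninf{g^{(q)}}\le N^{q-\gamma}\ninf{\beta^{(q)}}$ for all $q\ge0$, and therefore
\[
|g^{(m)}(x)-g^{(m)}(y)|\le CN^{m-\gamma}\min(1,N|x-y|)\le C|x-y|^{\gamma-m}
\]
with $C=C(\gamma)$. So the H\"older norms of all the kernels $G_g$ that occur are bounded by a constant $C_0=C_0(\gamma,k)$. With $\tau^2=L/C_0$ and $c=1/(4C_0)$, all hypotheses belong to $\mc P$ for large $n$ and $p$.

\smallskip
\emph{The rate $p^{-\gamma}$.} Take $N=2p$. At least $p$ of the bumps vanish at every design point. If $g$ is one of them, then $Q_g=Q_0$, and \eqref{eq:separation} gives the bound for the eigenfunction. If $g$ is the sum of $p$ of them, then again $Q_g=Q_0$, and $\lambda^g-1=N^{-\gamma}\int\beta+O(N^{-2\gamma})$ by \eqref{eq:pair}. This gives the bound for the eigenvalue $\tau^2\lambda^g$.

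\smallskip
\emph{The rate $n^{-1/2}$.} Take $g=t(1+\psi_k)$ with $t=n^{-1/2}$. Then $\int g=t$ and $Rg=2t\psi_k$, so by \eqref{eq:pair} both $\lambda^g-\lambda^0$ and $d(\phi^g,\phi^0)$ are at least $t$ for large $n$. The process $Z_g$ arises from $Z_0$ on replacing $(W_0,W_k)^\top$ by $A(W_0,W_k)^\top$, where
\[
A=\begin{pmatrix}1+t&0\\ \sqrt2\,t&1\end{pmatrix}.
\]
By the data processing inequality,
\[
\KL(Q_g,Q_0)\le n\,\KL\big(\mc N(0,AA^\top),\mc N(0,I)\big)=n\Big(t+\frac32t^2-\log(1+t)\Big)\le2nt^2=2 .
\]
So \eqref{eq:testing} holds, and both bounds follow.

\smallskip
\emph{The logarithmic rate.} Take the hypotheses $g_0,\ldots,g_N$ with
\[
N=\Big\lceil\Big(\frac{B\,np}{\log(np)}\Big)^{1/(2\gamma+1)}\Big\rceil,\qquad B=\frac{16(\gamma+1)\tau^2}{\sigma^2}.
\]
Adding the coefficients $W_{i,0},\ldots,W_{i,k}$ of all the curves to the data can only increase the divergence. Given these, passing from $g_0$ to $g_l$ shifts the mean of $Y_{i,j}$ by $\tau W_{i,0}\,g_l(x_j)$. Since $\sum_lg_l^2\le N^{-2\gamma}$,
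\[
\frac1N\sum_{l=1}^N\KL(Q_{g_l},Q_0)
\le\frac{n\tau^2}{2\sigma^2N}\sum_{j=1}^p\sum_{l=1}^Ng_l(x_j)^2
\le\frac{\tau^2\,np}{2\sigma^2N^{2\gamma+1}}
\le\frac{\log(np)}{16(2\gamma+2)}\le\frac{\log N}{16}
\]
for large $np$. Thus \eqref{eq:testing} holds, and \eqref{eq:separation} gives the lower bound of order $(\log(np)/(np))^{\gamma/(2\gamma+1)}$ for the eigenfunction.
\end{proof}

\end{document}
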